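\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H^2}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\PSL}{\mathrm{PSL}_2}

\title{Value Distribution of Eisenstein Series and Scattering States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the limiting value distribution of the scattering states of the modular surface, with no hypothesis on the Riemann zeros. It is given by an Eisenstein series with independent random phases, whose variance is the quantum limit found by Petridis, Raulf and Risager. The same law governs Eisenstein series on every finite area hyperbolic surface when $(\Re s-1/2)\log\Im s\to\infty$. For zeros on the critical line we also obtain the moments up to order eight, and the quantum limits on curves and on all balls of radius $t^{-2/3+\epsilon}$.
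\end{abstract}
\maketitle

\section{Introduction}
A quantum limit records the local mean square of an eigenfunction of high energy. A finer problem, going back to Berry \cite{berry}, is to find the distribution of its values. We solve this problem for the scattering states of the modular surface $X=\PSL(\Z)\backslash\Hh$.

Let $d\mu=y^{-2}dx\,dy$, and let $E(z,s)=\phi(s)E(z,1-s)$ be the Eisenstein series of $X$. Luo and Sarnak \cite{luosarnak} showed that $|E(z,1/2+it)|^2d\mu$ equidistributes. The non-real poles of $\phi$ are the points $\rho=\gamma/2$, where $\gamma$ is a non-trivial zero of $\zeta$. Whatever the order of the pole, we normalize the scattering state by
\begin{equation}\label{state}
u_\rho(z)=\lim_{s\to\rho}\phi(s)^{-1}E(z,s)=E(z,1-\rho).
\end{equation}
Let $\gamma_n$ be zeros with $|\Im\gamma_n|\to\infty$ and $\beta_n=\Re\gamma_n\to\beta$, and put $\rho_n=\gamma_n/2$. For simple zeros with $\beta_n\ge1/2$ and $\beta<1$, Petridis, Raulf and Risager \cite[Theorem 1.1]{prr} proved that
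\begin{equation}\label{prr}
\int_A|u_{\rho_n}(z)|^2d\mu(z)\to\int_AE(z,2-\beta)\,d\mu(z)
\end{equation}
for compact Jordan measurable $A$. Dyatlov \cite{dyatlov} obtained a microlocal version on general surfaces with cusps. Bonthonneau \cite{bonthonneau} allowed $s$ to approach the critical line, up to distance $C\log\log t/\log t$. These results concern quadratic expressions in the state, tested against a fixed observable.

For $\sigma>1/2$ consider the \emph{random Eisenstein series}
\[
\mathcal E(z,\sigma)=\sum_{g\in\G_\infty\backslash\PSL(\Z)}e^{i\theta_g}\,\Im(gz)^\sigma ,
\]
where the $\theta_g$ are independent and uniform in $[0,2\pi]$. It converges almost surely, and its law depends only on the image of $z$ in $X$.

\begin{thrm}\label{main}
Let $\gamma_n$ be any zeros with $|\Im\gamma_n|\to\infty$ and $\beta_n\to\beta\in[0,1]$. Let $A\subset X$ be compact and let $f:\C\to\C$ be continuous.
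\begin{enumerate}
\item[(i)] If $\beta<1$ and $f(u)\ll1+|u|^p$ for some $p\ge0$ with $p\beta\le4$, then
\[
\int_Af(u_{\rho_n}(z))\,d\mu(z)\to\int_A\E f\bigl(\mathcal E(z,1-\beta/2)\bigr)\,d\mu(z).
\]
\item[(ii)] If $\beta=1$ and $f(u)\ll1+|u|^2$, then
\[
\int_Af\Bigl(\sqrt{\tfrac{\pi}{3}(1-\beta_n)}\;u_{\rho_n}(z)\Bigr)d\mu(z)\to\frac{\mu(A)}{\pi}\int_\C f(u)e^{-|u|^2}d^2u .
\]
\end{enumerate}
\end{thrm}

\begin{remark}
The choice $f(u)=|u|^2$ gives (\ref{prr}). We have $\beta=1/2$ under the Riemann hypothesis, and unconditionally along a sequence of zeros of density one. In that case, with $e_j=E(z,3j/2)$, there are the further weak limits
\begin{gather*}
|u_{\rho_n}|^4\to2e_1^2-e_2,\qquad |u_{\rho_n}|^6\to6e_1^3-9e_1e_2+4e_3,\\
|u_{\rho_n}|^8\to24e_1^4-72e_1^2e_2+18e_2^2+64e_1e_3-33e_4 .
\end{gather*}
In particular the limit law at a point $z$ is not Gaussian. The zero-free half-plane announced in \cite{openai} would make case (ii) empty. We do not use it.
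\end{remark}

The convergence in distribution in Theorem \ref{main} comes from two theorems that need no arithmetic. Let $X=\G\backslash\Hh$ be any non-compact quotient of finite area. For each parabolic fixed point $\fa\in\partial\Hh$ choose $g_\fa\in\PSL(\R)$ which sends $\fa$ to $\infty$ and conjugates its stabilizer to the integer translations. Put $y_\fa(z)=\Im(g_\fa z)$. We normalize $\G$ so that $y_\infty=y$. The vector $\xi_\fa(z)=y\nabla\log y_\fa(z)\in\C$ has length one and points towards $\fa$. Let $\lambda_\fa\in\C$ depend only on the $\G$-orbit of $\fa$, with $\sum_{\fa\bmod\G}|\lambda_\fa|^2=1$. We set
\[
E(z,s)=\sum_\fa\lambda_\fa y_\fa(z)^s,\qquad D(z,\sigma)=\sum_\fa|\lambda_\fa|^2y_\fa(z)^{2\sigma},
\]
the first series being continued meromorphically. For the modular group we take $\lambda_\fa=1$, so that $D(z,\sigma)=E(z,2\sigma)$.

From now on $s=\sigma_t+it$, where $t\to\infty$ along a sequence,
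\begin{equation}\label{range}
\sigma_t\to\sigma_\infty<\infty\qquad\text{and}\qquad(\sigma_t-1/2)\log t\to\infty .
\end{equation}
The coefficients $\lambda_\fa$ may depend on $t$, provided that they converge. We magnify $E$ around $z=x+iy$ to the scale of the wavelength:
\[
U_z(w)=E(z+yw/t,s),\qquad w\in\C .
\]
As in \cite{abl,ingremeau}, we say that $U_z$ \emph{converges in law} to a random field $W_z$ if
\begin{equation}\label{law}
\int_AF(U_z)\,d\mu(z)\to\int_A\E F(W_z)\,d\mu(z)
\end{equation}
for all compact $A\subset\Hh$, all $k$ and $R$, and all bounded continuous functionals $F$ on $C^k(\{|w|\le R\})$.

\begin{thrm}\label{gauss}
If $\sigma_\infty=1/2$, then $\sqrt{(2\sigma_t-1)\mu(X)}\,U_z$ converges in law to Berry's random wave, the circular complex Gaussian field with covariance $J_0(|w-w'|)$.
\end{thrm}

The second condition in (\ref{range}) is optimal for this statement. Indeed, take the modular group and let $(\sigma_t-1/2)\log t\to c<\infty$. Since $\phi'/\phi\sim-2\log t$ in this region, the Maa{\ss}--Selberg relation gives $(2\sigma_t-1)\int_A|E|^2d\mu\le1-e^{-4c}+o(1)$ for all compact $A\subset X$. By Fatou's lemma the conclusion then fails for large $A$.

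\begin{thrm}\label{steinhaus}
If $\sigma_\infty>1/2$, then $U_z$ converges in law to
\begin{equation}\label{W}
W_z(w)=\sum_\fa\lambda_\fa\,y_\fa(z)^{\sigma_\infty}e^{i\theta_\fa+i\langle\xi_\fa(z),w\rangle},
\end{equation}
where the $\theta_\fa$ are independent and uniform, and the $\lambda_\fa$ have their limiting values.
\end{thrm}

On any such surface a scattering state at a non-real pole $\rho$ is a linear combination of Eisenstein series at $1-\rho$. The two theorems therefore describe all scattering states with $(1/2-\Re\rho)\log|\Im\rho|\to\infty$. They also determine the exact scale at which the quantum limit appears around a typical point. Let $\mathcal M_rf(z)$ be the mean of $f$ over the ball $B(z,r)\subset\Hh$.

\begin{cor}\label{planck}
Let $r=r_t\to0$ and let $A\subset\Hh$ be compact of positive area. Then
\[
\int_A\left|\frac{\mathcal M_r|E(\cdot,s)|^2(z)}{D(z,\sigma_t)}-1\right|d\mu(z)\to0
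\]
if and only if $rt\to\infty$.
\end{cor}

Our last two theorems are for the modular group. The first supplies the unbounded test functions in Theorem \ref{main}. The second sharpens (\ref{prr}) for $\beta=1/2$, which corresponds to $\sigma_\infty=3/4$.

\begin{thrm}\label{moments}
Let $\G=\PSL(\Z)$, $\sigma_\infty>1/2$ and $p(1-\sigma_\infty)\le2$. There is $q>p$ such that $E(\cdot,s)$ stays bounded in $L^q(A)$ for every compact $A$.
\end{thrm}

\begin{thrm}\label{thin}
Let $\G=\PSL(\Z)$ and $\sigma_\infty\ge3/4$.
\begin{enumerate}
\item[(i)] Fix $\kappa>0$. If $r\to0$ and $r\ge t^{-2/3+\kappa}$, then $\mathcal M_r|E(\cdot,s)|^2(z)\to E(z,2\sigma_\infty)$, uniformly for $z$ in compact sets.
\item[(ii)] Let $C\subset\Hh$ be a compact smooth curve whose geodesic curvature is non-zero almost everywhere. Then
\[
\int_C|E(z,s)|^2d\ell=\int_CE(z,2\sigma_\infty)\,d\ell+o(1).
\]
If $C$ is a geodesic segment, the same formula holds with the extra term
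\[
\sum_{(\fa,\fb)}\int_C(y_\fa y_\fb)^{\sigma_\infty}(y_\fa/y_\fb)^{it}d\ell
\]
on the right. The sum is over the ordered pairs of distinct points of $\mathbb Q\cup\{\infty\}$ exchanged by the reflection in $C$, and for these $y_\fa/y_\fb$ is constant on $C$.
\end{enumerate}
\end{thrm}

Part (ii) covers all regular analytic arcs. On the imaginary axis, for example, the limiting density is $2E(iy,2\sigma_\infty)-y^{2\sigma_\infty}-y^{-2\sigma_\infty}$.

\begin{remark}
We expect Theorem \ref{moments} to hold for all $p$, and Theorem \ref{thin}(i) to hold for $r\ge t^{-1+\kappa}$. We do not prove this. By local elliptic estimates either statement would give $E(i,3/4+it)\ll t^\epsilon$, which is the Lindel\"of bound for $\zeta(s)L(s,\chi_{-4})$ on the line $\Re s=3/4$.
\end{remark}

\begin{remark}
Truncating a series and replacing its phases by independent ones is the method of Bohr and Jessen \cite{bohrjessen}. Bourgain \cite{bourgain} used independence of phases for toral eigenfunctions. The closest result to Theorem \ref{gauss} that we build on is that of Ingremeau and Rivera \cite{ir}. They treat generic Lagrangian states in negative curvature, letting first the frequency and then the propagation time tend to infinity. Our truncation rests on Colin de Verdi\`ere's construction of Eisenstein series by the resolvent \cite{cdv}, which is also behind \cite{dyatlov,bonthonneau}. We reach the range (\ref{range}) by letting the cutoff vary slowly in $\log y$.

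On the critical line of the modular surface, shrinking balls were studied by Young \cite{young1} and Humphries \cite{humphries}. The latter obtains $r\ge t^{-1/6+\kappa}$ for a fixed centre and $r\ge t^{-1+\kappa}$ for most centres. Young \cite{young2} treats vertical geodesics. For convex co-compact groups with an absolutely convergent Eisenstein series, termwise integration is used in \cite{gn}, and on geodesics in \cite{jn}.
\end{remark}

\section{Proofs}
We write $\sigma=\sigma_t$ and $\delta=\sigma-1/2$. In this section $A\subset\Hh$ is a compact rectangle with sides parallel to the axes. This suffices for (\ref{law}), whose integrands are bounded. Implied constants may depend on $\G$, $A$ and $\sigma_\infty$. We fix a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For the basic theory of Eisenstein series see \cite{iwaniec}.

\subsection{Independence of the phases}
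Let $(c,d)$ and $(c',d')$ be the bottom rows of $g_\fa$ and $g_\fb$, where $\fa\ne\fb$. Shimizu's lemma, applied to the generators of the two stabilizers, gives $|cd'-c'd|\ge1$. We have $y_\fa=y/|cz+d|^2$ and $\xi_\fa=i(cz+d)/(c\bar z+d)$. Hence
\begin{equation}\label{sep}
|\xi_\fa-\xi_\fb|=2|cd'-c'd|\sqrt{y_\fa y_\fb}\ge2\sqrt{y_\fa y_\fb}.
\end{equation}
In particular $y_\fa y_\fb\le1$. Also, for $N\ge1$ the directions $\xi_\fa$ with $y_\fa\ge1/N$ are $2/N$-separated, so there are $O(N)$ of them. Dyadic summation gives
\begin{equation}\label{tailsum}
\delta\sum_{y_\fa\le1/N}y_\fa^{2\sigma}\ll N^{-2\delta},\qquad \delta D(z,\sigma)\ll1\qquad(z\in A).
\end{equation}
Each derivative of $\log y_\fa$ of positive order is bounded on $A$, uniformly in $\fa$. Thus $y_\fa$ has constant order of magnitude on $A$, and for $|w|\le t/2$
\begin{equation}\label{taylor}
t\log y_\fa(z+yw/t)=t\log y_\fa(z)+\langle\xi_\fa(z),w\rangle+O(|w|^2/t).
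\end{equation}

\begin{lem}\label{osc}
Let $Y\ge1$, and let $\fa_1,\dots,\fa_m$ be distinct with $\max_Ay_{\fa_j}\ge1/Y$. Let $n_1,\dots,n_m$ be non-zero integers with $1\le\sum|n_j|\le k$. Then for $a\in C^1(A)$
\[
\int_Aa\prod_jy_{\fa_j}^{in_jt}\,d\mu\ll_k\|a\|_{C^1}\,Y^2\,t^{-1/(4k)} .
\]
\end{lem}
\begin{proof}
If $\infty$ is the only point that occurs, integrate by parts in $y$. Otherwise fix $y$. We may then omit $\infty$. The phase $\Phi=\sum n_j\log y_{\fa_j}$ satisfies
\[
\Phi'(x)=-\sum_j\frac{2n_j(x-\fa_j)}{(x-\fa_j)^2+y^2}=\frac{P(x)}{Q(x)},\qquad Q(x)=\prod_j\bigl((x-\fa_j)^2+y^2\bigr).
\]
The hypothesis gives $1\le|c_j|\ll Y^{1/2}$ and $\fa_j\ll Y^{1/2}$. Thus $|\fa_i-\fa_j|\ge|c_ic_j|^{-1}\gg1/Y$ for $i\neq j$, and $Q\ll Y^k$ on $A$. Moreover
\[
|P(\fa_1+iy)|=2y|n_1|\prod_{j>1}|\fa_1-\fa_j|\,|\fa_1-\fa_j+2iy|\gg Y^{-k}.
\]
Since $\deg P<2k$, some coefficient of $P$ has modulus $\gg Y^{-2k}$. By the Remez inequality, the part of the interval of integration where $|\Phi'|\le t^{-1/2}$ has length $\ll(Y^{3k}t^{-1/2})^{1/(2k)}$. The rest consists of $O_k(1)$ intervals on which $\Phi'$ is monotone. Integration by parts bounds their contribution by $O(\|a\|_{C^1}t^{-1/2})$.
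\end{proof}

\subsection{Truncation of the Eisenstein series}
Fix $B\ge1$ and put
\[
P_B(z)=\sum_\fa\lambda_\fa\,\chi(B+\delta\log y_\fa)\,y_\fa^s,\qquad Y=e^{(B+1)/\delta}.
\]
Only terms with $y_\fa\ge1/Y$ occur, and $Y=t^{o(1)}$ by (\ref{range}).

\begin{lem}\label{trunc}
We have $\limsup_{t\to\infty}\sqrt\delta\,\|E(\cdot,s)-P_B\|_{L^2(X)}\ll e^{-B}$.
\end{lem}
\begin{proof}
Where $y_\fa>Y$ we have $P_B=\lambda_\fa y_\fa^s$. So $E-P_B$ is $O_s(y_\fa^{1-\sigma})$ in each cusp, and it lies in $L^2(X)$. A direct computation gives
\[
(\Delta+s(1-s))(P_B-E)=G:=\sum_\fa\lambda_\fa g(y_\fa),
\]
where
\[
g(y)=y^s\bigl(\delta(2s-1)\chi'+\delta^2\chi''\bigr)(B+\delta\log y).
\]
The function $g$ is supported in $[1/Y,e^{-B/\delta}]$, and $G$ has compact support in $X$. As $\Delta$ is essentially self-adjoint and $\Im\,s(1-s)=-2\delta t$, we get
\begin{equation}\label{resolvent}
\|E-P_B\|\le\|G\|/(2\delta t).
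\end{equation}

We unfold $\|G\|^2$ at a representative $\fa$ of each orbit, in the coordinate $g_\fa z$. The terms $\fb=\fa$ of the second factor give in total
\[
\int_0^\infty|g(y)|^2\frac{dy}{y^2}\ll t^2\delta^2\int_0^{e^{-B/\delta}}y^{2\delta}\frac{dy}y\ll t^2\delta e^{-2B}.
\]
For the other terms $y_\fb=y/(c^2|z-\fb|^2)$ with $c\ge1$. Substituting $x=\fb+yu$, we see that each class $\fb\bmod1$ contributes a bounded multiple of
\[
\int_\R\int_0^\infty g(y)\,\overline{g\Bigl(\frac1{c^2y(1+u^2)}\Bigr)}\,\frac{dy}y\,du .
\]
The integrand vanishes unless $c^2(1+u^2)\le Y^2$. The points $\fb$ with $c\le Y$ are $Y^{-2}$-separated, so $O(Y^2)$ classes occur. As a function of $\log y$, the integrand is $y^{2it}$ times an amplitude with derivative $O(t^2)$, supported in an interval of length at most $\log Y$. One integration by parts bounds the inner integral by $O(t\log Y)$. Therefore $\|G\|^2\ll t^2\delta e^{-2B}+tY^4$. Now (\ref{resolvent}) gives $\delta\|E-P_B\|^2\ll e^{-2B}+Y^4/(\delta t)$, and the last term tends to zero.
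\end{proof}

Expanding the fourth power and using Lemma \ref{osc} and (\ref{tailsum}), we see that $\sqrt\delta P_B$ is bounded in $L^4(A)$. Together with Lemma \ref{trunc} this shows that
\begin{equation}\label{ui}
\delta|E(\cdot,s)|^2\ \text{ is uniformly integrable on compact sets.}
\end{equation}

\subsection{The limit laws}
\begin{proof}[Proof of Theorems \ref{gauss} and \ref{steinhaus}]
The function $U_z$ solves
\[
(1+\Im w/t)^2\Delta_wU+t^{-2}s(1-s)U=0,
\]
with $\Delta_w$ the Euclidean Laplacian. Interior elliptic estimates and (\ref{ui}) give
\[
\delta\int_A\|U_z\|^2_{C^{k+1}(|w|\le R)}\,d\mu\ll_{k,R}1 .
\]
So the laws of $\sqrt\delta\,U_z$ are tight, and it remains to find the finite-dimensional distributions.

Fix finitely many $w_j,b_j\in\C$, and put
\[
L(U)=\sqrt{2\delta}\,\Re\sum_jb_jU(w_j),\qquad K(\xi)=\sum_jb_je^{i\langle\xi,w_j\rangle}.
\]
Let $W_z^t$ be the series (\ref{W}) formed with the current values of $\sigma$ and $\lambda_\fa$. Such series converge almost surely in every local Sobolev space, since their terms are independent and centred, with square-summable norms. We claim that
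\begin{equation}\label{char}
\int_Ae^{iL(U_z)}d\mu=\int_A\E e^{iL(W^t_z)}d\mu+o(1).
\end{equation}

Put $a_\fa(z)=\sqrt{2\delta}\,\lambda_\fa\chi(B+\delta\log y_\fa)y_\fa^\sigma K(\xi_\fa)$ and
\[
Z=\Re\sum_\fa a_\fa y_\fa^{it},\qquad Z^*=\Re\sum_\fa a_\fa e^{i\theta_\fa}.
\]
By Lemma \ref{trunc} and (\ref{taylor}), $L(U_z)-Z$ has norm $O(e^{-B})+o(1)$ in $L^2(A)$. By (\ref{tailsum}), $\E|L(W_z^t)-Z^*|^2\ll e^{-2B}$. It is therefore enough to compare $Z$ and $Z^*$ for fixed $B$.

The power $Z^k$ is a sum of $t^{o(1)}$ monomials in the $y_\fa^{\pm it}$, with coefficients bounded in $C^1(A)$. Those in which all exponents cancel add up to $\E(Z^*)^k$. Lemma \ref{osc} applies to the others. Hence, for every $k$,
\[
\int_AZ^kd\mu=\int_A\E(Z^*)^kd\mu+o(1).
\]
Also $\E(Z^*)^{2k}\le k!(\sum|a_\fa|^2)^k\le C^kk!$ by (\ref{tailsum}). By Taylor's formula, the integrals of $e^{iZ}$ and $\E e^{iZ^*}$ differ by $O(C^kk!/(2k)!)+o(1)$. We let $t$, then $k$, then $B$ tend to infinity and obtain (\ref{char}).

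If $\sigma_\infty>1/2$, then $W_z^t(w)\to W_z(w)$ in mean square. This proves Theorem \ref{steinhaus}.

Now let $\delta\to0$. Let $\nu_z^t$ be the measure on the unit circle with mass $2\delta|\lambda_\fa|^2y_\fa(z)^{2\sigma}$ at $\xi_\fa(z)$. Its total mass is bounded and its largest atom tends to zero. Therefore
\[
\E e^{iL(W_z^t)}=\prod_\fa J_0\bigl(\sqrt{2\delta}\,|\lambda_\fa K(\xi_\fa)|\,y_\fa^\sigma\bigr)=\exp\Bigl(-\frac14\int|K|^2d\nu_z^t\Bigr)+o(1).
\]
We identify the limit of $\nu^t_z$ as in the theory of Patterson--Sullivan measures. In the disc model centred at $z$, the ratio $y_\fa(z')/y_\fa(z)$ is the Poisson kernel $\mathcal P(z',\xi_\fa(z))$. The Eisenstein series of each cusp has residue $1/\mu(X)$ at $1$, so for every $z'$
\[
\int\mathcal P(z',\xi)^{2\sigma}d\nu_z^t(\xi)=2\delta D(z',\sigma)\to1/\mu(X).
\]
Every weak limit of $\mu(X)\nu_z^t$ thus has Poisson integral $1$, and must be the uniform probability measure $d\xi$. Finally, $\exp(-\frac14\int|K|^2d\xi)$ is the characteristic function of Berry's wave at the points $w_j$. This proves Theorem \ref{gauss}.
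\end{proof}

\subsection{Higher moments}\label{modular}
In this subsection and the next, $\G=\PSL(\Z)$ and $\sigma_\infty>1/2$. Let $N\ge1$ run over powers of $e$, and put
\[
T_N=\sum_\fa\chi(\log(Ny_\fa))\,y_\fa^s,\qquad S_N=T_{eN}-T_N=\sum_\fa V(Ny_\fa)\,y_\fa^s .
\]
Here $V$ is a fixed smooth function supported in $[e^{-2},1]$. We use the following consequence of the theorem of Spinu and Humphries \cite[Theorem 1.9]{humphries}: for compact $A'\subset\Hh$ and $\tau\ge2$,
\begin{equation}\label{L4}
\int_{A'}|E(z,1/2+i\tau)|^4d\mu\ll_{A'}\log^2\tau .
\end{equation}

\begin{lem}\label{tail}
Let $\nu$ be a probability measure on $A$ and let $\nu_*=\sup_z\nu(B(z,1/t))$. Uniformly in $\nu$ and $N\le t^3$,
\[
\|E(\cdot,s)-T_N\|_{L^4(\nu)}\ll N^{-\delta}(t^2\nu_*)^{1/4}\log t .
\]
\end{lem}
\begin{proof}
The function $H(u)=\int\chi'(x)e^{-ux}dx$ is entire, decays rapidly in vertical strips, and has $H(0)=1$. Mellin inversion gives
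\[
T_N(z)=\frac1{2\pi i}\int_{\Re u=2}E(z,s+u)N^uH(u)\frac{du}u .
\]
The Eisenstein series is an Epstein zeta function divided by $\zeta(2s)$, so it grows polynomially in vertical strips in $\Re s\ge1/2$. We move the contour to $\Re u=-\delta$. The pole at $u=0$ gives $E(z,s)$. The pole at $u=1-s$ and the range $|\Im u|>t/2$ contribute less than any power of $t$.

For $\tau\asymp t$, elliptic estimates give
\[
|E(z,1/2+i\tau)|^4\ll t^2\int_{B(z,1/t)}|E(\cdot,1/2+i\tau)|^4d\mu .
\]
Integrating against $\nu$ and using (\ref{L4}), we get the bound $t^2\nu_*\log^2t$. Since $t^2\nu_*\gg1$, the lemma follows from Minkowski's inequality.
\end{proof}

The points $\fa$ correspond to the primitive vectors $\pm v$ of the unimodular lattice $\Lambda_z=y^{-1/2}(\Z z+\Z)$, with $y_\fa=|v|^{-2}$ and $\xi_\fa=ie^{2i\arg v}$. M\"obius inversion gives, for $k\in\Z$,
\begin{equation}\label{mobius}
\sum_\fa V(Ny_\fa)y_\fa^s\xi_\fa^k=i^kN^{-\sigma}\sum_{1\le m\ll\sqrt N}\epsilon_mZ_k(\sqrt N/m).
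\end{equation}
Here $|\epsilon_m|\le1$, the $\epsilon_m$ do not depend on $k$, and
\[
Z_k(M)=\sum_{v\in\Lambda_z}a(v/M)|v|^{-2it}e^{2ik\arg v},\qquad a(u)=V(|u|^{-2})|u|^{-2\sigma}.
\]

\begin{lem}\label{sup}
For each $\eta>0$ there is $\eta'>0$ such that $S_N\ll N^{1/2-\delta-\eta'}$ on $A$ for $t^\eta\le N\le t^2$.
\end{lem}
\begin{proof}
Take $k=0$ in (\ref{mobius}). The trivial bound $Z_0(M)\ll M^2$ shows that the terms $m>N^{1/4}$ give $O(N^{3/4-\sigma})$. So it suffices to save a fixed power of $M$ in $Z_0(M)$ for $t^{\eta/4}\le M\le t$.

Choose $j$ with $M^{-3/2}<tM^{-j}\le M^{-1/2}$. Then $2\le j\ll_\eta1$. Write $v=y^{-1/2}(cz+d)$. The $j$-th derivative of the phase with respect to $d$ has size $\asymp tM^{-j}|\cos(j\arg v)|$. We discard the $O(M^{2-1/20})$ vectors with $|\cos(j\arg v)|\le M^{-1/20}$. For each $c$, the remaining $d$ form $O_j(1)$ intervals. On these the modulus of the derivative lies between $\varpi$ and $h\varpi$, where $h\asymp M^{1/20}$ and $M^{-31/20}\ll\varpi\ll M^{-11/20}$. Put $J=2^{j-1}$. By partial summation and van der Corput's test \cite[Theorems 5.9, 5.11, 5.13]{titchmarsh}, each interval contributes
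\[
\ll h^{2/J}M\varpi^{1/(2J-2)}+M^{1-2/J}\varpi^{-1/(2J-2)}\ll M^{1-1/(10J)}.
\]
Summing over $c\ll M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
As $4(1-\sigma_\infty)<2$, we may assume $p>4$. Choose an integer $k>p/2$, put $\eta=1/(40k^2)$, and take $t^\eta\le N_0<et^\eta$. By Lemma \ref{osc},
\[
\int_A|T_{N_0}|^{2k}d\mu\le k!\int_AD(z,\sigma)^kd\mu+O(N_0^{2k+2}t^{-1/(8k)})\ll1 .
\]
Lemma \ref{tail} gives $\|S_N\|_{L^4(A)}\ll N^{-\delta}\log t$. Interpolating with Lemma \ref{sup}, we get
\[
\|S_N\|_{L^q(A)}\ll N^{-\delta+(1/2-\eta')(1-4/q)}\log t\qquad(N_0\le N\le t^2,\ q\ge4).
\]
Take $t^2<N_1\le et^2$. Interpolating between Lemma \ref{tail} for the area measure and for point masses, we get
\[
\|E-T_{N_1}\|_{L^q(A)}\ll t^{-2\delta+(1-4/q)/2}\log t .
\]
The hypothesis on $p$ says that $(1-4/p)/2\le\sigma_\infty-1/2$. Hence both exponents have negative limits at $q=p$, and also for some $q\in(p,2k]$. Since $N_0\ge t^\eta$, summation over $N$ gives $\|E-T_{N_0}\|_{L^q(A)}\to0$.
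\end{proof}

\subsection{Small balls and curves}
Let $d_{\fa\fb}$ be the value of $|\xi_\fa-\xi_\fb|$ at a fixed point of $A$. The function $\log(y_\fa/y_\fb)$ is harmonic, with conjugate $-\arg(\xi_\fa/\xi_\fb)$. By (\ref{sep}) its gradient has size $\asymp d_{\fa\fb}$ on compact sets. So all derivatives of positive order of both functions are $O(d_{\fa\fb})$. On $A$ the sum $S_N$ has $O(N)$ terms. Their amplitudes are $O(N^{-\sigma})$ together with all derivatives, and $d_{\fa\fb}\gg1/N$ for any two of them.

\begin{lem}\label{ball}
Let $z\in A$, $t^{-2/3}\le r\le1$ and $N\le t^{4/3}$. Then
\[
\mathcal M_r|S_N|^2(z)\ll N^{-2\delta}\min\Bigl(1+\frac N{rt},\ t^{1/3}\log^2t+Nt^{-2/3}\Bigr).
\]
\end{lem}
\begin{proof}
Majorize the ball by a smooth bump of width $2r$, expand the square, and integrate by parts twice. The pair $\fa,\fb$ contributes $O(N^{-2\sigma}(1+rt\,d_{\fa\fb})^{-2})$. Summation gives the first bound.

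For the second bound put $R=t^{1/3}$. By a covering argument it suffices to estimate the mean square of $S_N(z+yw/t)$ over $|w|\le R/2$. By (\ref{taylor}),
\[
S_N(z+yw/t)=\sum_\fa c_\fa e^{i\langle\xi_\fa,w\rangle}+O(N^{1-\sigma}t^{-1/3}),\qquad c_\fa=V(Ny_\fa(z))y_\fa(z)^s .
\]
The error accounts for the term $Nt^{-2/3}$. Expand the plane waves in Bessel functions. We have $\int_0^RJ_k(x)^2x\,dx\ll R$ uniformly in $k$, and $|J_k(x)|\le(e/4)^{|k|}$ for $|k|>R\ge2x$. Up to a negligible error, the mean square of the sum is therefore
\[
\ll R^{-1}\sum_{|k|\le R}\Bigl|\sum_\fa c_\fa\xi_\fa^k\Bigr|^2 .
\]
By (\ref{mobius}) and Minkowski's inequality, it remains to prove
\begin{equation}\label{weyl}
\sum_{|k|\le R}|Z_k(M)|^2\ll R^2M^2\qquad(1\ll M\le t^{2/3}).
\end{equation}

We use the two-dimensional van der Corput method, as Titchmarsh \cite{epstein} and Blomer \cite{blomer} do for a single Epstein zeta function. Take a real $\psi\in C_c^\infty(\R)$ of integral one. Insert $1=R\int\psi(R(\log|v/M|-u))\,du$ in $Z_k$, and apply Cauchy--Schwarz to the integral over $u$, whose range is bounded. Then extend the sum over $2k$ to all integers $n$, with weight $\omega(n/R)$. Here $\omega\ge0$, $\omega\ge1$ on $[-2,2]$, and $\widehat\omega\in C_c^\infty(\R)$. After Poisson summation in $n$, the left side of (\ref{weyl}) is
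\[
\ll R^2\sum_{h\in\Lambda_z}\Bigl|\sum_{v\in\Lambda_z}a\Bigl(\frac vM\Bigr)a\Bigl(\frac{v+h}M\Bigr)\,\Omega\bigl(R\log(1+h/v)\bigr)\,|1+h/v|^{2it}\Bigr|
\]
for a fixed $\Omega\in C_c^\infty(\C)$. Only $|h|\ll M/R$ occurs, and the inner sum for $h=0$ is $O(M^2)$.

Let $h\ne0$, and put $v=Mu$ and $\Theta=t|h|/M\gg t^{1/3}$. The amplitude is supported in $|u|\asymp1$ and has bounded derivatives in $u$. The phase is $\Theta\Re f(u)$, where $f(u)=2h/(|h|u)+O(1/R)$ is holomorphic. Thus $|f'|\asymp1$, and $\Re f$ has Hessian determinant $-|f''|^2$ of modulus $\asymp1$. Apply Poisson summation in $v$. By repeated integration by parts, only dual vectors of length $\asymp\Theta/M$ matter. There are $O(\Theta^2/M^2)$ of them, and each contributes $O(M^2/\Theta)$ by stationary phase. So the inner sum is $O(\Theta)=O(t/R)$. There are $O(M^2/R^2)$ vectors $h\neq0$, and $t=R^3$. This proves (\ref{weyl}).
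\end{proof}

\begin{lem}\label{curve}
For a compact smooth curve $C\subset A$,
\[
\int_C|S_N|^2d\ell\ll_CN^{-2\delta}(1+Nt^{-2/3}\log2N).
\]
\end{lem}
\begin{proof}
Let $\vartheta_\fa(\ell)$ be the angle from the tangent of $C$ to $\xi_\fa$. Then
\[
(\log y_\fa)'=\cos\vartheta_\fa,\qquad\vartheta_\fa'\ll1,\qquad\vartheta_\fa'-\vartheta_\fb'\ll d_{\fa\fb}.
\]
Put $\eta_0=\max(t^{-1/3},N^{-1})$. With a smooth partition of unity in $\sin\vartheta_\fa$, split $S_N$ into a part with $|\sin\vartheta_\fa|\ll\eta_0$ and parts with $\pm\sin\vartheta_\fa\in[\eta/2,2\eta]$, for dyadic $\eta\in[\eta_0,1]$. The first part has $O(N\eta_0)$ terms at each point. Its square is $O(N^{1-2\delta}\eta_0^2)$, which is acceptable.

Fix $\eta$ and a sign. Let $I_\fa\subset C$ be the set where $\pm\sin\vartheta_\fa\in[\eta/2,2\eta]$. Each point of $C$ lies in $O(N\eta)$ of these sets, so the diagonal terms give $O(N^{-2\delta}\eta)$. For $\fa\ne\fb$ the phase $\Phi=\log(y_\fa/y_\fb)$ satisfies
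\[
|\Phi'|=|\cos\vartheta_\fa-\cos\vartheta_\fb|\gg\eta\,d_{\fa\fb},\qquad\Phi''\ll d_{\fa\fb}
\]
on $I_\fa\cap I_\fb$. The derivative of the amplitude is $O(N^{-2\sigma}/\eta)$. One integration by parts bounds this term by
\[
\ll\frac{N^{-2\sigma}}{t\eta^2d_{\fa\fb}}\bigl(|I_\fa|+\#(I_\fa\cap\partial C)\bigr).
\]
Since $\sum_{\fb\ne\fa}d_{\fa\fb}^{-1}\ll N\log2N$, the square of the norm of this part is
\[
\ll N^{-2\delta}\Bigl(\eta+\frac{N\log2N}{t\eta}\Bigr).
\]
We take square roots and sum over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $\nu$ be normalized area on $B(z,r)$, or normalized arc length on $C$. Note that $2\delta\ge1/2-o(1)$. We first show that, for fixed $N_0$,
\begin{equation}\label{approx}
\|E-T_{N_0}\|_{L^2(\nu)}\ll N_0^{-1/5}+o(1).
\end{equation}

For the ball we may assume $\kappa<1/3$. Take $N_1\asymp t^{4/3-\kappa}$. Use the first bound of Lemma \ref{ball} for $N\le t^{2/3+\kappa}$, and the second for the remaining $N<N_1$. In both cases $\|S_N\|\ll N^{-\delta}+t^{-\kappa/4+o(1)}$. Since $t^2\nu_*\ll r^{-2}$, Lemma \ref{tail} gives $\|E-T_{N_1}\|\ll t^{-\kappa/4+o(1)}$.

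For the curve take $N_1\asymp t^{7/6}$. Lemma \ref{curve} gives $\|S_N\|\ll N^{-\delta}+t^{-1/24+o(1)}$ for $N<N_1$. Since $t^2\nu_*\ll t$, Lemma \ref{tail} gives $\|E-T_{N_1}\|\ll t^{-1/24+o(1)}$. In either case summation over $N$ proves (\ref{approx}).

Now $\int|T_{N_0}|^2d\nu$ is a sum of boundedly many terms. As $t\to\infty$ and then $N_0\to\infty$, the diagonal terms produce $E(\cdot,2\sigma_\infty)$. On the ball, integration by parts shows that each of the other terms is $O_{N_0}(1/(rt))$. This proves (i).

On the curve, let $\Phi=\log(y_\fa/y_\fb)$ with $\fa\ne\fb$. The part of $C$ where $\Phi'\ne0$ contributes $o(1)$, by the Riemann--Lebesgue lemma. Moving $\fa,\fb$ to $\infty,0$, we see that the level curves of $\Phi$ are the geodesics whose reflection exchanges $\fa$ and $\fb$. At almost every zero of $\Phi'$ we also have $\Phi''=0$. There $C$ has second order contact with a level curve, so its geodesic curvature vanishes. This proves the first statement in (ii).

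On a geodesic segment $\Phi$ is analytic. Either $\Phi'$ has finitely many zeros, or $\Phi$ is constant and the pair $(\fa,\fb)$ survives. Each $\fa$ has at most one partner $\fb$, and $2(y_\fa y_\fb)^{\sigma_\infty}\le y_\fa^{2\sigma_\infty}+y_\fb^{2\sigma_\infty}$. So the sum over surviving pairs converges uniformly in $t$, and we may let $N_0\to\infty$.
\end{proof}

\subsection{Scattering states and the wavelength scale}
\begin{proof}[Proof of Theorem \ref{main}]
We have $\overline{E(z,s)}=E(z,\bar s)$, and both limit laws are invariant under conjugation. So we may assume $t=-\Im\rho_n>0$. By (\ref{state}), $u_{\rho_n}=E(\cdot,s)$ with $\sigma_t=1-\beta_n/2$. Littlewood's zero-free region \cite[Theorem 5.17]{titchmarsh} states that $1-\beta_n\gg\log\log t/\log t$. Hence (\ref{range}) holds.

For bounded $f$ we apply Theorem \ref{steinhaus} or Theorem \ref{gauss} at $w=0$, with $\mu(X)=\pi/3$. For the other $f$ the integrands are uniformly integrable, and the result follows by truncation. In case (i) uniform integrability comes from Theorem \ref{moments}, since $p(1-\sigma_\infty)=p\beta/2\le2$. In case (ii) it comes from (\ref{ui}).
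\end{proof}

\begin{proof}[Proof of Corollary \ref{planck}]
Here $\G$ is again arbitrary. The function $\delta D(z,\sigma)$ converges locally uniformly to a positive limit. Suppose first that $rt\to R<\infty$. By Theorems \ref{gauss} and \ref{steinhaus}, $\mathcal M_r|E|^2/D$ converges in distribution to $Q_R$, the mean of $|W|^2/\E|W(0)|^2$ over $|w|\le R$. Here $W$ is the limit field at $z$, and for $R=0$ the mean is the value at $0$.

Let $\nu_z$ be the normalized spectral measure of $W$. It is uniform in the Gaussian case, and otherwise has masses proportional to $|\lambda_\fa|^2y_\fa^{2\sigma_\infty}$ at the $\xi_\fa$. Put $j(x)=2J_1(x)/x$, with $j(0)=1$. Wick's formula in the first case, and orthonormality of the $e^{i(\theta_\fa-\theta_\fb)}$, $\fa\neq\fb$, in the second, give
\[
\E(Q_R-1)^2=\iint_{\xi\ne\xi'}j(R|\xi-\xi'|)^2\,d\nu_z(\xi)\,d\nu_z(\xi').
\]
This is positive, since $\nu_z$ has infinite support. Passing to subsequences, we conclude that $rt\to\infty$ is necessary.

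The same expression tends to zero as $R\to\infty$. By (\ref{ui}) it follows that
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\ \delta\bigl\|\mathcal M_{R/t}|E|^2-D\bigr\|_{L^1(A')}=0
\]
for every compact $A'$. Now let $rt\to\infty$. The kernels of $\mathcal M_r\mathcal M_{R/t}$ and $\mathcal M_r$ are both at most $1/\mu(B(z,r))$, and they agree outside an annulus of width $2R/t$. So the difference of these operators has norm $O(R/(rt))=o(1)$ on $L^1$. Finally, $\mathcal M_r$ is a contraction on $L^1$, and $\mathcal M_rD=(1+o(1))D$ because $r\to0$. Hence $\delta\|\mathcal M_r|E|^2-D\|_{L^1(A)}\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abl} M. Abert, N. Bergeron, E. Le Masson, \emph{Eigenfunctions and random waves in the Benjamini--Schramm limit}, arXiv:1810.05601.
\bibitem{berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A 10 (1977).
\bibitem{blomer} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu 19 (2020).
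\bibitem{bohrjessen} H. Bohr, B. Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. 54 (1930) and 58 (1932).
\bibitem{bonthonneau} Y. Bonthonneau, \emph{Long time quantum evolution of observables on cusp manifolds}, Comm. Math. Phys. 343 (2016); arXiv:1411.5083.
\bibitem{bourgain} J. Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. 201 (2014).
\bibitem{cdv} Y. Colin de Verdi\`ere, \emph{Une nouvelle d\'emonstration du prolongement m\'eromorphe des s\'eries d'Eisenstein}, C. R. Acad. Sci. Paris 293 (1981).
\bibitem{dyatlov} S. Dyatlov, \emph{Microlocal limits of Eisenstein functions away from the unitarity axis}, J. Spectr. Theory 2 (2012), 181--202.
\bibitem{gn} C. Guillarmou, F. Naud, \emph{Equidistribution of Eisenstein series on convex co-compact hyperbolic manifolds}, Amer. J. Math. 136 (2014); arXiv:1107.2655.
\bibitem{humphries} P. Humphries, \emph{Equidistribution in shrinking sets and $L^4$-norm bounds for automorphic forms}, Math. Ann. 371 (2018); arXiv:1705.05488.
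\bibitem{ingremeau} M. Ingremeau, \emph{Local weak limits of Laplace eigenfunctions}, Tunis. J. Math. 3 (2021).
\bibitem{ir} M. Ingremeau, A. Rivera, \emph{How Lagrangian states evolve into random waves}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2011.02943.
\bibitem{iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{jn} D. Jakobson, F. Naud, \emph{On the nodal lines of Eisenstein series on Schottky surfaces}, Comm. Math. Phys. 351 (2017).
\bibitem{luosarnak} W. Luo, P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\PSL(\Z)\backslash\Hh$}, Publ. Math. IH\'ES 81 (1995).
\bibitem{openai} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.
\bibitem{prr} Y. N. Petridis, N. Raulf, M. S. Risager, \emph{Quantum limits of Eisenstein series and scattering states}, Canad. Math. Bull. 56 (2013), 814--826, with an erratum in the same issue; arXiv:1111.6615.
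\bibitem{epstein} E. C. Titchmarsh, \emph{On Epstein's zeta-function}, Proc. London Math. Soc. (2) 36 (1934).
\bibitem{titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem{young1} M. P. Young, \emph{The quantum unique ergodicity conjecture for thin sets}, Adv. Math. 286 (2016).
\bibitem{young2} M. P. Young, \emph{Equidistribution of Eisenstein series on geodesic segments}, Adv. Math. 340 (2018); arXiv:1711.03944.
\end{thebibliography}
\end{document}
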